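\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmc}{{\rm c}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of Large Deviations for the Empirical Distribution
in the General Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Louidor and Tsairi on the doubly
exponential decay of the probability that a general branching random walk
places an atypical fraction of its particles in a set of diffusive size.
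One feedback rule steers the population in both regimes of decay, and a
one-generation estimate supplies the concentration. The original statement
omits a tail condition on the number of offspring, without which it is false.
We identify this condition exactly, so that our proof covers every case in
which the statement is true.
\end{abstract}

\section{Introduction and Results}
\subsection{Setup}

A branching random walk $Z=(Z_n)_{n\ge0}$ is a sequence of finite point
measures on $\bbR$, started from $Z_0=\delta_0$. Given the past, every particle
$x\in Z_n$ draws an independent copy $Z_1^{(x)}$ of a point process $Z_1$, and
\begin{equation}
Z_{n+1}=\sum_{x\in Z_n}Z_1^{(x)}(\cdot-x)\,.
\end{equation}
Particles are always counted with multiplicity, and the position of a particle
is called its \emph{height}. The number of children and their displacements
may depend on one another in any way. For a finite measure $\zeta$ we write
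$|\zeta|$ for its mass, $\bar\zeta:=\zeta/|\zeta|$ for its normalization and
$\la\zeta,f\ra$ for $\int f\,{\rm d}\zeta$. We put $m:=\bbE|Z_1|$.

The hypotheses of Louidor and Tsairi~\cite{LT}, in force throughout, are:

\smallskip
\noindent{\bf (A1)} $\bbE|Z_1|\log|Z_1|<\infty$.\\
{\bf (A2)} $\bbE\la Z_1,x\ra=0$ and $\bbE\la Z_1,x^2\ra=m$.\\
{\bf (A3)} The smallest possible value $d=\rme^{b_0}$ of $|Z_1|$ is at least $2$.\\
{\bf (A4)} All atoms of $Z_1$ lie in a fixed discrete set $\cR\subseteq[-r_0,r_0]$.\\
{\bf (A5)} At least one of $|Z_1|$ and $\la Z_1,x\ra$ is not a.s.\ constant.

\smallskip
\noindent We shall see that their theorem holds if and only if, in addition,

\smallskip
\noindent{\bf (A6)} $\bbE\exp\big(|Z_1|^\gamma\big)<\infty$ for every $\gamma\in(0,1)$.

\smallskip
Let $\nu$ be the standard Gaussian measure and $\cA$ the algebra generated by
the half-lines $(-\infty,x]$. By a theorem of Biggins~\cite{Biggins},
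$\bar Z_n(\sqrt nA)\to\nu(A)$ almost surely for each $A\in\cA$. The question is
how fast $\bbP(\bar Z_n(\sqrt nA)\ge p)$ tends to zero when $p>\nu(A)$.
Louidor and Perkins~\cite{LP} answered it for independent $\pm1$ steps, and
Louidor and Tsairi~\cite{LT} treated the present model. Chen and He~\cite{CH}
allowed unbounded steps and single births, Zhang~\cite{Zhang} allowed heavy
tails, and Zhang and Zhu~\cite{ZZ} obtained a full large deviation principle
for Weibull steps on a regular tree. The last three papers assume that the
steps are independent of each other and of the tree. For a general reproduction
law, the only proof we know of is the one in~\cite{LT}.

The rates involve the attainable configurations and the extreme speeds of their
average height,
\begin{equation}
\cZ_k:=\{\zeta:\ \bbP(Z_k=\zeta)>0\}\,,\qquad
\alpha^\pm:=\sup_{k\ge1}\,\sup_{\zeta\in\cZ_k}k^{-1}\la\bar\zeta,\pm x\ra\,.
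\end{equation}

\begin{prop}\label{p:alpha}
Both $\alpha^+$ and $\alpha^-$ belong to $(0,r_0]$.
\end{prop}

With $\inf\emptyset=\infty$, let
\begin{align}
\wt I^\pm(A,p)&:=\inf\{x\ge0:\ \nu(A\mp x)\ge p\}\,,\\
\wt J(A,p)&:=\inf\Big\{u\in[0,1):\
 \sup_{x\in\bbR}\nu\big(A/\sqrt{1-u}-x\big)\ge p\Big\}\,,
\end{align}
and
\begin{equation}
I(A,p):=b_0\min\bigg\{\frac{\wt I^+(A,p)}{\alpha^+},\,
\frac{\wt I^-(A,p)}{\alpha^-}\bigg\}\,,\qquad J(A,p):=b_0\wt J(A,p)\,.
\end{equation}
The main result is Theorem~1.2 of~\cite{LT}, with (A6) supplied.

\begin{thm}\label{t:main}
Assume (A1)--(A6), and fix a non-empty $A\in\cA$ and $\nu(A)<p<1$. When
$I(A,p)$ is finite and $p$ is a continuity point of $I(A,\cdot)$,
\begin{equation}\label{e:shift}
\lim_{n\to\infty}\frac1{\sqrt n}\log\Big[-\log
\bbP\big(\bar Z_n(\sqrt nA)\ge p\big)\Big]=I(A,p)\in(0,\infty)\,.
\end{equation}
When $I(A,p)$ is infinite and $p$ is a continuity point of $J(A,\cdot)$,
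\begin{equation}\label{e:dilation}
\lim_{n\to\infty}\frac1n\log\Big[-\log
\bbP\big(\bar Z_n(\sqrt nA)\ge p\big)\Big]=J(A,p)\in(0,\infty)\,.
\end{equation}
\end{thm}

Lower deviations are included, since $\bar Z_n(\sqrt nA)\le p$ is the same event
as $\bar Z_n(\sqrt nA^\rmc)\ge1-p$. The added hypothesis cannot be weakened,
even for a single choice of $A$ and $p$:

\begin{prop}\label{p:sharp}
Suppose that (A1)--(A5) hold and (A6) fails. Then for all $A$ and $p$ as in
either case of Theorem~\ref{t:main}, the limit inferior of the sequence
in~\eqref{e:shift}, respectively~\eqref{e:dilation}, is strictly smaller than
the stated rate.
\end{prop}

\subsubsection{Remarks}
The theorem is stated in~\cite{LT} under (A1)--(A5) alone, and in that
generality it is false. Its proof uses more than these assumptions. Lemma~3.4
there invokes a bound of Athreya~\cite{Athreya} on exponential moments of
$|Z_n|/m^n$, which requires $\bbE\rme^{\theta|Z_1|}<\infty$ for some $\theta>0$.
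This condition, which is explicit in~\cite{LP,CH}, is strictly stronger than
(A6). That heavier tails change the answer is already known from
Zhang's results~\cite{Zhang} for Pareto and Weibull offspring numbers.
Proposition~\ref{p:sharp} locates the threshold for all reproduction laws.
It plays no part in the proof of Theorem~\ref{t:main}.

\subsection{Two Examples}
Let a particle have $N\ge2$ children, which take independent fair $\pm1$ steps,
and suppose that $\bbP(N=2)>0$. Then $\alpha^\pm=1$. For $A=(0,\infty)$ and
$p\in(1/2,1)$ we have $I(A,p)=\Phi^{-1}(p)\log2$, where $\Phi$ is the
distribution function of $\nu$.

If $\bbP(N=j)$ is proportional to $\exp(-j/\log j)$, then $N$ has no exponential
moment, yet (A6) holds and~\eqref{e:shift} is valid.

If $\bbP(N=j)$ is proportional to $j^{-4}$, then (A1)--(A5) hold
but~\eqref{e:shift} fails, by Proposition~\ref{p:sharp}. In this case the decay
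is not even doubly exponential: by~\cite[Theorem~1.1]{Zhang} the probability is
at least $\rme^{-C\sqrt n}$ for large $n$.

\subsection{Discussion}

\subsubsection{One Strategy for Both Regimes}
The plan of the proof is due to Louidor and Perkins~\cite{LP}. One controls the
first $k$ generations, at a cost of roughly $\exp(-d^k)$, so as to gather the
population near a height $y\sqrt n$. This shifts the test set, and also dilates
it if $k$ is of order $n$. After generation $k$, any further deviation is at
least about as costly.

For a general reproduction law the difficulty is to gather the population while
keeping it small. In~\cite{LT} this takes three constructions (Lemmas~2.2--2.4
there). The first reaches the extreme speeds with a growth rate close to $b_0$.
The second brings the population back to the origin up to a small linear error.
The third removes that error, by an induction over the scales
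$n^{1/2},n^{1/4},\dots$.

We replace all three by Lemma~\ref{l:steer}. A marked subpopulation grows at
exactly the minimal rate, and each marked particle is pushed up or down
according to the side of a prescribed line on which it lies. A uniformly chosen
marked particle then follows a Markov chain with a restoring drift, so that its
mean distance from the line stays bounded. The marked particles make up a
polynomially small fraction of the population, and a short final burst of
reproduction makes them dominant. The lemma allows any slope in
$(-\alpha^-,\alpha^+)$, and so the two regimes can be treated together.

\subsubsection{Concentration}
The concentration lemmas of~\cite{LP,LT,Zhang} handle all generations after the
$k$-th at once, and therefore need bounds on $|Z_n|/m^n$ that are uniform in
$n$. We proceed one generation at a time. The union bound costs powers of $n$,
which do not show on a doubly exponential scale, and only the law of $|Z_1|$
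enters. As a result, the proof of Theorem~\ref{t:main} uses no limit theorem
for branching processes. Its outside inputs are the classical central limit
theorem and Hoeffding's lemma.

\subsubsection{Origin of the Ingredients}
From~\cite{LT} we take the speeds $\alpha^\pm$, the device of marking the
highest particles of a block while the others reproduce minimally, and the
device of promoting a subpopulation by giving it more children.
Proposition~\ref{p:alpha} and Lemma~\ref{l:limit} are results of~\cite{LT}, and
our proofs of them are condensed versions of the original ones. The drift
estimate in Lemma~\ref{l:steer} is of a standard kind, see Hajek~\cite{Hajek}.
So is the truncation in Lemma~\ref{l:conc}, see Nagaev~\cite{Nagaev}, and
one-generation estimates for $|Z_{n+1}|/|Z_n|$ appear in~\cite{Athreya}. The
use of one very large family in Section~\ref{s:sharp} follows~\cite{Zhang}.

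\subsubsection{Organization}
Section~\ref{s:heights} determines where the population can be placed, and
Section~\ref{s:tech} describes its free evolution afterwards.
Theorem~\ref{t:main} is deduced in Section~\ref{s:proof} and
Proposition~\ref{p:sharp} in Section~\ref{s:sharp}. Constants denoted by $C$
may vary between occurrences.

\section{Controlling the Particle Heights}\label{s:heights}

Call an element of $\cZ_1$ a \emph{brood}. As $\cR$ is countable, $Z_1$ is
almost surely a brood, and $\cZ_k$ consists of the configurations produced by
assigning a brood to each particle of generations $0,\dots,k-1$. In particular
$\cZ_j*\cZ_k\subseteq\cZ_{j+k}$, and every $\zeta\in\cZ_k$ has at least $d^k$
particles, all in $[-r_0k,r_0k]$.

Fix a brood $\xi_0$ of size $d$. If $|Z_1|$ is not constant, fix also a brood
$\xi_1$ of size $D>d$. Otherwise put $\xi_1:=\xi_0$ and $D:=d$. We shall use
Hoeffding's lemma~\cite{Hoeffding}: a probability measure $\mu$ carried by an
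interval of length $2R$ satisfies
\begin{equation}\label{e:hoeff}
\la\mu,\rme^{\lambda x}\ra\le\exp\big(\lambda\la\mu,x\ra+\lambda^2R^2/2\big)\,,
\qquad\lambda\in\bbR\,.
\end{equation}

\subsection{The Extreme Speeds}

\begin{proof}[Proof of Proposition~\ref{p:alpha}]
The upper bound follows from (A4). Suppose that $\alpha^+\le0$. Then
$\la\xi,x\ra\le0$ for every brood $\xi$, and (A2) forces equality for all of
them. Hence $D>d$ by (A5). By (A2), some brood $\xi$ has a non-zero atom, and
therefore an atom $z>0$. The configuration
$\delta_z*\xi_1+(\xi-\delta_z)*\xi_0\in\cZ_2$ has total height $(D-d)z>0$,
a contradiction. Reflection gives $\alpha^->0$.
\end{proof}

When $D>d$, a subpopulation can quickly be made to dominate.

\begin{lem}\label{l:boost}
Let $\zeta\in\cZ_j$, let $\eta\le\zeta$ be a non-zero point measure, and let
$s\ge1$. Then $\zeta':=\eta*\xi_1^{*s}+(\zeta-\eta)*\xi_0^{*s}$ belongs to
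$\cZ_{j+s}$, and for every $1$-Lipschitz function $f$,
\begin{equation}\label{e:boost}
\big|\la\bar\zeta',f\ra-\la\bar\eta,f\ra\big|\le
r_0s+2r_0j\,\frac{|\zeta|-|\eta|}{|\eta|}\Big(\frac dD\Big)^s\,.
\end{equation}
\end{lem}

\begin{proof}
The configuration $\zeta'$ arises when the lines of descent of $\eta$ use
$\xi_1$ for $s$ generations and all others use $\xi_0$. Move each particle of
$\zeta'$ to the height of its ancestor in generation $j$. This changes the
average of $f$ by at most $r_0s$. It turns $\bar\zeta'$ into
$(1-w)\bar\eta+w\mu$, where $w\le(|\zeta|-|\eta|)d^s/(|\eta|D^s)$ and $\mu$ is a
probability measure. Both $\bar\eta$ and $\mu$ are carried by $[-r_0j,r_0j]$,
on which $f$ varies by at most $2r_0j$.
\end{proof}

It follows that no fixed fraction of the particles can outrun $\alpha^\pm$.

\begin{lem}\label{l:limit}
Let $\epsilon>0$. For all large $k$ and every $\zeta\in\cZ_k$, the
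$\bar\zeta$-mass outside $[-(\alpha^-+\epsilon)k,\,(\alpha^++\epsilon)k]$ is at
most $\epsilon$.
\end{lem}

\begin{proof}
Let $\eta$ be the part of $\zeta$ above $(\alpha^++\epsilon)k$. By reflection
it suffices to prove that $|\eta|\le\epsilon|\zeta|/2$. If $D>d$ and this fails,
apply Lemma~\ref{l:boost} with $f(x)=x$ and $s=\lceil k^{1/3}\rceil$. Since
$\la\bar\zeta',x\ra\le\alpha^+(k+s)$, we obtain
\[
(\alpha^++\epsilon)k\le\alpha^+(k+s)+r_0s+4r_0k\epsilon^{-1}(d/D)^s
=\alpha^+k+o(k)\,,
\]
which is impossible for large $k$.

If $D=d$, then every brood has size $d$ and average height at most $\alpha^+$.
Applying~\eqref{e:hoeff} in each generation gives
$\la\bar\zeta,\rme^{\lambda x}\ra\le\exp(k\lambda\alpha^++k\lambda^2r_0^2/2)$
for $\lambda>0$. Markov's inequality with $\lambda=\epsilon/r_0^2$ yields
$|\eta|/|\zeta|\le\exp(-k\epsilon^2/(2r_0^2))$.
\end{proof}

\subsection{Steering by Feedback}

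Conversely, every speed between the two extremes can be realized accurately, at
nearly the minimal cost.

\begin{lem}\label{l:steer}
Let $V\subset(-\alpha^-,\alpha^+)$ be compact. There is $C<\infty$ such that,
for all large $k$ and every $v\in V$, some $\zeta\in\cZ_k$ satisfies
\begin{equation}\label{e:steer}
\big\la\bar\zeta,\,|x-vk|\big\ra\le Ck^{1/3}\,,\qquad
\bbP(Z_k=\zeta)\ge\exp\big(-d^k\rme^{Ck^{1/3}}\big)\,.
\end{equation}
\end{lem}

\begin{proof}
By the definition of $\alpha^\pm$, there are $\ell\ge1$, $c>0$ and
$\xi^+,\xi^-\in\cZ_\ell$ with
\begin{equation}\label{e:drift}
\la\bar\xi^+,x\ra\ge v\ell+c\,,\qquad\la\bar\xi^-,x\ra\le v\ell-c
\qquad\text{for all }v\in V\,.
\end{equation}
A common $\ell$ is obtained by taking convolution powers, under which average
heights add. Let $\eta^+$ consist of the $d^\ell$ highest particles of $\xi^+$,
and $\eta^-$ of the $d^\ell$ lowest particles of $\xi^-$. Then~\eqref{e:drift}
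also holds with $\eta^\pm$ in place of $\xi^\pm$.

Fix $v\in V$. We build configurations $\zeta_i\in\cZ_{i\ell}$ with marked parts
$\eta_i\le\zeta_i$, starting from $\zeta_0=\eta_0=\delta_0$. Let $\eta_i^\le$
and $\eta_i^>$ be the restrictions of $\eta_i$ to $(-\infty,vi\ell]$ and
$(vi\ell,\infty)$, and set
\begin{align*}
\zeta_{i+1}&:=\eta_i^\le*\xi^++\eta_i^>*\xi^-+(\zeta_i-\eta_i)*\xi_0^{*\ell}\,,\\
\eta_{i+1}&:=\eta_i^\le*\eta^++\eta_i^>*\eta^-\,.
\end{align*}
With $B:=\max\{|\xi^+|,|\xi^-|\}$ we have
$|\zeta_{i+1}|\le B|\eta_i|+d^\ell|\zeta_i|$, so by induction
\begin{equation}\label{e:size}
|\eta_i|=d^{i\ell}\,,\qquad|\zeta_i|\le(1+Bi)\,d^{i\ell}\,.
\end{equation}

Because $|\eta^+|=|\eta^-|$, the measure $\bar\eta_i$ is the law at time $i$ of
a Markov chain $S$, started at $0$, whose step has law $\bar\eta^+$ when
$S_i\le vi\ell$ and $\bar\eta^-$ otherwise. Put $Y_i:=S_i-vi\ell$, $R:=r_0\ell$,
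$\lambda:=c/R^2$ and $\rho:=\exp(-c^2/(2R^2))<1$. If $Y_i>0$,
then~\eqref{e:hoeff} and~\eqref{e:drift} bound the conditional mean of
$\rme^{\lambda Y_{i+1}}$ by $\rho\,\rme^{\lambda Y_i}$. If $Y_i\le0$, then
$Y_{i+1}\le2R$. Thus
\[
\bbE\rme^{\lambda Y_{i+1}}\le\rho\,\bbE\rme^{\lambda Y_i}+\rme^{2\lambda R}\,,
\]
and the same holds for $-Y$. Therefore
$\bbE\rme^{\pm\lambda Y_i}\le\rme^{2\lambda R}/(1-\rho)$ for all $i$, and
\begin{equation}\label{e:tight}
\big\la\bar\eta_i,\,|x-vi\ell|\big\ra=\bbE|Y_i|\le C
\qquad\text{uniformly in $i$ and $v$.}
\end{equation}

Now write $k=i\ell+s$ with $k^{1/3}\le s<k^{1/3}+\ell$, and let $\zeta\in\cZ_k$
be obtained from $\zeta_i$, $\eta_i$ and $s$ as in Lemma~\ref{l:boost}. The last
term of~\eqref{e:boost} vanishes if $D=d$, since then $\zeta_i=\eta_i$. If
$D>d$, it is at most $2r_0Bk^2(d/D)^s=o(1)$ by~\eqref{e:size}. Taking
$f(x)=|x-vk|$ and using~\eqref{e:tight} and $|v|\le r_0$, we get the first bound
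in~\eqref{e:steer}.

Finally, fix one way of realizing each of $\xi^\pm$ by broods. The construction
then uses a finite list of broods, independent of $k$ and $v$, each of
probability at least some $q>0$. The population at least doubles in every
generation, so fewer than $|\zeta|$ particles reproduce, and
$\bbP(Z_k=\zeta)\ge q^{|\zeta|}$. By~\eqref{e:size},
$|\zeta|\le(1+Bk)d^kD^s$, which gives the second bound.
\end{proof}

\section{Technical Lemmas}\label{s:tech}

Fix a non-empty $A\in\cA$. By (A2), $\nu_1:=\bbE Z_1/m$ is a probability measure
with mean $0$ and variance $1$. Let $\nu_j$ be its $j$-th convolution power,
with $\nu_0=\delta_0$. For $0\le j\le n$ and $u\in[0,1)$ define
\begin{equation}
h_j(x):=\nu_{n-j}(\sqrt nA-x)\,,\qquad M_j:=\la\bar Z_j,h_j\ra\,,\qquad
g_u(y):=\nu\Big(\frac{A-y}{\sqrt{1-u}}\Big)\,,
\end{equation}
where the dependence of $h_j$ and $M_j$ on $n$ is suppressed. Then
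$M_n=\bar Z_n(\sqrt nA)$ and
\begin{equation}\label{e:harm}
\bbE\big\la Z_1,h_{j+1}(x+\cdot)\big\ra=m\,h_j(x)\,,\qquad 0\le j<n\,.
\end{equation}

\begin{lem}\label{l:gauss}
\begin{enumerate}
\item Each $g_u$ is Lipschitz, and $g_u\to g_0$ uniformly as $u\downarrow0$.
\item If $k/n\to u\in[0,1)$, then $\sup_y|h_k(\sqrt ny)-g_u(y)|\to0$.
\item Let $\nu(A)<p<1$. Then $I(A,p)>0$, and $I(A,p)=\infty$ implies
$0<\wt J(A,p)<1$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $A$ is a finite union of intervals. So $g_u(y)$ is a finite sum of
increments of the $N(0,1-u)$ distribution function, and $h_k(\sqrt ny)$ is the
corresponding sum for $\nu_{n-k}(\sqrt n\,\cdot)$. In part~2, the latter measure
tends to $N(0,1-u)$ by the central limit theorem. Distribution functions that
converge to a continuous distribution function do so uniformly (P\'olya's
theorem), and parts~1 and~2 follow.

Since $g_0<p$ near $0$, we have $I(A,p)>0$. If $I(A,p)=\infty$, then $g_0<p$
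everywhere. Hence $A$ contains no half-line, $g_0$ vanishes at infinity, and
$\sup g_0<p$. Part~1 now gives $\wt J(A,p)>0$. Also $\wt J(A,p)<1$, because
$g_u(y)\to1$ as $u\uparrow1$ at any interior point $y$ of $A$.
\end{proof}

The next lemma is the only one that uses (A6).

\begin{lem}\label{l:conc}
Assume (A6) and let $\gamma\in(0,1)$. For all large $n$ and all
$n^{1/3}\le k\le n$,
\begin{equation}
\bbP\big(|M_n-M_k|>1/n\ \big|\ Z_k\big)\le\exp\big(-d^{\gamma k}\big)\,.
\end{equation}
\end{lem}

\begin{proof}
Choose $\beta\in(\gamma,1)$. By (A6), $K:=\bbE\,|Z_1|^2\exp(|Z_1|^\beta)$ is
finite. Let $k\le j<n$, condition on the first $j$ generations, and put
$N:=|Z_j|$. The $N$ variables
\[
X_x:=\big\la Z_1^{(x)},\,h_{j+1}(x+\cdot)-M_j\big\ra\,,\qquad x\in Z_j\,,
\]
are independent, and $|X_x|\le|Z_1^{(x)}|$. Their sum is
$|Z_{j+1}|(M_{j+1}-M_j)$, and by~\eqref{e:harm} their means add up to
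$m\la Z_j,h_j-M_j\ra=0$.

Let $\theta:=N^{\beta-1}$ and apply $\rme^w\le1+w+w^2\rme^{w^+}$ to
$w=\theta(X_x\wedge N)$. Here $w\le\theta X_x$, $w^2\le\theta^2X_x^2$ and
$w^+\le|X_x|^\beta$, so
\[
\bbE\rme^{\theta(X_x\wedge N)}\le\exp\big(\theta\,\bbE X_x+K\theta^2\big)\,.
\]
Since $|Z_{j+1}|\ge N$, Markov's inequality shows that the conditional
probability of $M_{j+1}-M_j>n^{-2}$ is at most
\[
N\,\bbP(|Z_1|>N)+\bbP\Big(\sum_{x\in Z_j}(X_x\wedge N)>Nn^{-2}\Big)
\le K\rme^{-N^\beta}+\exp\big(-N^\beta n^{-2}+KN^{2\beta-1}\big)\,.
\]
Now $N\ge d^k\ge2^{n^{1/3}}$ outgrows every power of $n$, and $\beta$ exceeds
both $\gamma$ and $2\beta-1$. So for large $n$ the right-hand side is at most
$(2n)^{-1}\exp(-N^\gamma)\le(2n)^{-1}\exp(-d^{\gamma k})$. The same argument
applies to $-X_x$. A union bound over the two signs and over $j$ completes the
proof.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

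\begin{proof}[Proof of Theorem~\ref{t:main}]
We treat the two regimes together. Define a speed $a_n$ and, for each value of
a parameter $t$, a number $u$ and a set $\Gamma_t$, as follows:
\[
\begin{array}{l|cccc}
 & a_n & \text{range of }t & u & \Gamma_t\\ \hline
\text{shift, }I(A,p)<\infty & \sqrt n & [0,\infty) & 0 & [-\alpha^-t,\,\alpha^+t]\\
\text{dilation, }I(A,p)=\infty & n & [0,1) & t & \bbR
\end{array}
\]
Let $G(t):=\sup_{y\in\Gamma_t}g_u(y)$ and $T(p'):=\inf\{t:G(t)\ge p'\}$. By the
definitions, $b_0T(\cdot)$ equals $I(A,\cdot)$ in the first regime and
$J(A,\cdot)$ in the second. Lemma~\ref{l:gauss} gives $0<T(p)<\infty$, and we
must show that
\[
\Lambda_n:=a_n^{-1}\log\big[-\log\bbP(M_n\ge p)\big]\longrightarrow b_0T(p)\,.
\]
Given $t>0$, put $k:=\lfloor ta_n\rfloor$. Then $k/n\to u$, and
$n^{1/3}\le k\le n$ for large $n$. By Lemma~\ref{l:gauss},
\begin{equation}\label{e:approx}
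M_k=\big\la\bar Z_k,\,g_u(\cdot/\sqrt n)\big\ra+o(1)\,,
\end{equation}
uniformly over all values of $Z_k$.

\smallskip\noindent\emph{Lower bound on $\Lambda_n$.}
Take $0<t<T(p)$, so that $G(t)<p$. We claim that $M_k\le G(t)+o(1)$, whatever
the value of $Z_k$. In the dilation regime this is immediate
from~\eqref{e:approx}. In the shift regime, Lemma~\ref{l:limit} shows that for
any $\epsilon>0$ and large $n$, all but a fraction $\epsilon$ of the particles
of $Z_k$ lie within $\epsilon t\sqrt n$ of $\sqrt n\,\Gamma_t$. As $g_0$ is
Lipschitz and bounded by $1$, the claim again follows from~\eqref{e:approx}.

Thus, for large $n$, the event $M_n\ge p$ forces $M_n-M_k>1/n$. By
Lemma~\ref{l:conc} its probability is at most $\exp(-d^{\gamma k})$, so
$\liminf\Lambda_n\ge\gamma b_0t$. Now let $\gamma\uparrow1$ and $t\uparrow T(p)$.

\smallskip\noindent\emph{Upper bound on $\Lambda_n$.}
Since $T$ is continuous at $p$, there are values $t\ge T(p)$, arbitrarily close
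to $T(p)$, with $G(t)>p$. Fix one, and choose an interior point $y$ of
$\Gamma_t$ with $g_u(y)>p$. The speed
\begin{equation}\label{e:v}
v_n:=y\sqrt n/k
\end{equation}
tends to $y/t$ in the shift regime and to $0$ in the dilation regime. In both
cases it eventually stays in a compact set $V\subset(-\alpha^-,\alpha^+)$. Let
$\zeta\in\cZ_k$ be given by Lemma~\ref{l:steer} for $v=v_n$. On
$\{Z_k=\zeta\}$, the bounds~\eqref{e:steer} and~\eqref{e:approx} and the
Lipschitz property of $g_u$ give
\[
M_k\ge g_u(y)-Ck^{1/3}/\sqrt n-o(1)\ge p+1/n
\]
for large $n$. Lemma~\ref{l:conc} therefore yields
\[
\bbP(M_n\ge p)\ge\tfrac12\,\bbP(Z_k=\zeta)
\ge\tfrac12\exp\big(-d^k\rme^{Ck^{1/3}}\big)\,.
\]
Hence $\limsup\Lambda_n\le b_0t$, and it remains to let $t$ tend to $T(p)$.
\end{proof}

\section{Proof of Proposition~\ref{p:sharp}}\label{s:sharp}

When (A6) fails, it is cheaper to stop controlling the population somewhat
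earlier, and to let one well-placed particle have a very large family. We use
the Kesten--Stigum theorem~\cite{KS}: under (A1) and (A3), the martingale
$W_i:=|Z_i|/m^i$ converges in $L^1$, and so is uniformly integrable.

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Since (A6) fails, there is $\gamma\in(0,1)$ such that
\begin{equation}\label{e:heavy}
\bbP(|Z_1|\ge L)\ge\exp(-L^\gamma)
\end{equation}
for infinitely many integers $L$. Choose $\beta\in(b_0,b_0/\gamma)$, and then
$\epsilon\in(0,1)$ so small that
\begin{equation}\label{e:param}
(1-\epsilon)b_0+\epsilon\log m<\beta\,.
\end{equation}
Note that $\kappa:=\max\{(1-\epsilon)b_0,\,\gamma\beta\}<b_0$.

Take $t$, $y$, $v_n$ and $V$ as in the upper bound of Section~\ref{s:proof}.
Their choice did not involve (A6). For a large $L$ satisfying~\eqref{e:heavy},
let $k:=\lfloor\beta^{-1}\log L\rfloor$ and $j:=\lfloor(1-\epsilon)k\rfloor$.
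Pick $n$ with $\lfloor ta_n\rfloor=k$, which is possible because the increments
of $ta_n$ are eventually smaller than $1$. All asymptotics below refer to this
sequence of $L$.

As $V\subset(-\alpha^-,\alpha^+)$, some brood $\chi^+$ has an atom
$z^+>\max V$, and some brood $\chi^-$ has an atom $z^-<\min V$. Let
$B:=\max\{|\chi^+|,|\chi^-|\}$. Define an event $E$, together with a line of
descent from the root called the \emph{spine}, by three requirements.
\begin{itemize}
\item The spine particle of generation $i\le k-2$ uses $\chi^+$ if its height is
at most $v_ni$, and $\chi^-$ otherwise. The spine continues through a child with
displacement $z^+$ or $z^-$, respectively.
\item All other particles of generations $0,\dots,j-1$ use $\xi_0$.
\item The spine particle of generation $k-1$ has at least $L$ children.
\end{itemize}
On $E$ the spine particles have at most $Bk$ siblings in total, so
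$|Z_j|\le(1+Bk)d^j$. The first two requirements prescribe at most $k+|Z_j|$
broods, from a list of three. Together with~\eqref{e:heavy} this gives
\begin{equation}\label{e:cost}
\bbP(E)\ge\exp\big(-Ckd^j-L^\gamma\big)\ge\exp\big(-\rme^{\kappa k+o(k)}\big)\,.
\end{equation}

By induction, the spine particle of generation $i$ is within $2r_0$ of $v_ni$.
The children of the last one are thus within $4r_0$ of $v_nk=y\sqrt n$. Every
other particle of generation $k$ descends from a sibling of a spine particle.
Given $E$, the expected number of these other particles is at most
$Bk\,d^jm^{k-j}$, which is $o(L)$ by~\eqref{e:param}. By Markov's inequality,
their number is at most twice this bound on an event $E'\subseteq E$, determined
by the first $k$ generations, with $\bbP(E')\ge\bbP(E)/2$. On $E'$
we get $M_k=g_u(y)+o(1)$ from~\eqref{e:approx}. So for a fixed $\delta>0$ and
all large $L$, we have $M_k\ge p+2\delta$ on $E'$.

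It remains to find a substitute for Lemma~\ref{l:conc}. By uniform
integrability, there is $K>0$ with $\sup_i\bbE(W_i-K)^+\le\delta$. Condition on
the first $k$ generations, with $E'$ occurring, and set
\[
X:=\frac{Z_n(\sqrt nA)-p|Z_n|}{m^{n-k}|Z_k|}\,,\qquad
W:=\frac{|Z_n|}{m^{n-k}|Z_k|}\,.
\]
By~\eqref{e:harm}, the mean of $X$ is $M_k-p\ge2\delta$. The variable $W$ is an
average of copies of $W_{n-k}$, so $(W-K)^+$ has mean at most $\delta$ by
convexity. Since $X\le W$, we have $X\le K1_{\{X>0\}}+(W-K)^+$. Hence $X>0$ with
conditional probability at least $\delta/K$, and
\[
\bbP(M_n\ge p)\ge\frac{\delta}{2K}\,\bbP(E)\,.
\]
By~\eqref{e:cost}, $\liminf\Lambda_n\le\kappa t$. As $\kappa$ does not depend on
$t$, we may let $t$ tend to $T(p)$ and conclude that
$\liminf\Lambda_n\le\kappa T(p)<b_0T(p)$.
\end{proof}

\end{document}
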